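\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{defni}[thmi]{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{openQ}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cay}{Cay}

\title{A dynamical characterization of Morse local-to-global groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

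\begin{document}

\begin{abstract}
We prove that a finitely generated group has the Morse local-to-global property if and only if it has an equivariant compactification that is small at infinity, separates the Morse directions, and has convergence dynamics along them. The elements acting on this compactification with north--south dynamics are exactly the Morse elements. It follows that every non-elementary Morse local-to-global group is properly proximal and, modulo a finite normal subgroup, has a topologically free extreme boundary and a selfless reduced $C^*$--algebra. We also construct non-elementary Morse local-to-global groups that are simple, have property (T), and fail property $P_{naive}$. This answers a question of Russell, Spriano, and Tran.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Russell, Spriano, and Tran introduced the Morse local-to-global property in order to carry arguments from hyperbolic groups over to mapping class groups, $\mathrm{CAT}(0)$ groups, and $3$--manifold groups \cite{RST}. They asked how much negative curvature the property forces. We show that it is equivalent to the existence of a compactification with convergence dynamics in all Morse directions. Several ping-pong consequences of acylindrical hyperbolicity therefore hold for Morse local-to-global groups. We also show that the property does not force the existence of any proper non-trivial quotient.

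\subsection{Convergence dynamics in Morse directions}

A finitely generated group is \emph{Morse local-to-global} if every path that is an $M$--Morse quasi-geodesic on a sufficiently large scale is a Morse quasi-geodesic, with uniform constants. We call such a group \emph{non-elementary} if it contains a Morse geodesic ray and is not virtually cyclic.

Question 5 of \cite{RST} asked whether non-elementary Morse local-to-global groups are acylindrically hyperbolic. Abbott and Zbinden recently showed that they need not have a loxodromic element in any action on a hyperbolic space \cite{AZ}. They also proved that a group is Morse local-to-global exactly when its Morse boundary is $\sigma$--compact, and they suggested that one should then be able to play ping-pong on this boundary.

The Morse boundary of \cite{CS,Cordes} is poorly suited to this. When non-empty, it is compact only for hyperbolic groups \cite{CD}, and in general Morse elements act on it with only a weak form of north--south dynamics \cite{Murray,Liu}. We look for a compact space containing it. Write $G^M$ for the set of elements of $G$ that are joined to the identity $e$ by an $M$--Morse geodesic, and $(x|y)_o$ for the Gromov product in a word metric $d$.

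\begin{defni}[Morse compactification]\label{defn:compactification}
Let $\Gb$ be a compact metrizable space containing the finitely generated group $G$ as an open, dense, discrete subspace, and suppose that left multiplication extends to an action on $\Gb$ by homeomorphisms. Put $\partial\Gb=\Gb-G$. We call $\Gb$ a \emph{Morse compactification} if the following hold for every Morse gauge $M$.
\begin{enumerate}[(C1)]
\item If $x_n,y_n\in G$, $x_n\to\xi\in\partial\Gb$, and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$.
\item If $x_n,y_n\in G^M$ converge to the same point of $\partial\Gb$, then $(x_n|y_n)_e\to\infty$.
\item If $g_n\in G^M$ and $g_n^{\pm1}\to\xi^{\pm}\in\partial\Gb$, then $g_nz\to\xi^+$ locally uniformly for $z\in\Gb-\{\xi^-\}$.
\end{enumerate}
\end{defni}

Condition (C3) is the convergence property, imposed only on uniformly Morse sequences $g_n$. The point $z$ is not assumed to lie in a Morse direction. For a hyperbolic group, the only Morse compactification is the Gromov compactification.

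\begin{thmi}[Dynamical characterization]\label{thm:main}
A finitely generated group has the Morse local-to-global property if and only if it has a Morse compactification.
\end{thmi}

In particular, having a Morse compactification is a quasi-isometry invariant, and by \cite{AZ} it is equivalent to $\sigma$--compactness of the Morse boundary.

Hyperbolic, relatively hyperbolic, and acylindrically hyperbolic groups have dynamical characterizations due to Bowditch \cite{Bowditch}, Yaman \cite{Yaman}, and Sun \cite{Sun}. In those theorems the dynamical system is supplied by the boundary of a hyperbolic space on which the group acts. By \cite{AZ}, no such space is available here, and the main work of this paper is to construct $\Gb$ without one.

\subsection{Consequences of the characterization}

A homeomorphism $g$ of $\Gb$ has \emph{north--south dynamics} if it fixes distinct points $g^\pm\in\partial\Gb$ and $g^nz\to g^+$ locally uniformly for $z\neq g^-$. A compact $G$--space $Z$ is an \emph{extreme boundary} if it is minimal and, for all non-empty open $U,V\subseteq Z$, some $g\in G$ satisfies $g(Z-U)\subseteq V$.

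\begin{thmi}[Boundary dynamics]\label{thm:dynamics}
Let $G$ be a non-elementary Morse local-to-global group with Morse compactification $\Gb$.
\begin{enumerate}
\item The Morse boundary of $G$ injects continuously and equivariantly into $\partial\Gb$. An element of $G$ is Morse if and only if it has north--south dynamics on $\Gb$.
\item The closure $Z$ of the image of the Morse boundary is an extreme boundary.
\item The kernel $K(G)$ of the action on $Z$ is the largest finite normal subgroup of $G$, and $G/K(G)$ acts topologically freely on $Z$.
\end{enumerate}
\end{thmi}

Combining this with theorems of Ozawa \cite{Ozawa}, Robert \cite{Robert}, and Boutonnet, Ioana, and Peterson \cite{BIP} gives the following.

\begin{cori}\label{cor:algebras}
Every non-elementary Morse local-to-global group $G$ is properly proximal. If $G$ has no non-trivial finite normal subgroup, then the following also hold.
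\begin{enumerate}
\item The reduced $C^*$--algebra of $G$ is selfless. In particular, it is simple and has a unique trace, stable rank one, and strict comparison.
\item For each finite $F\subseteq G-\{e\}$ there is a Morse element $h$ such that $f_1h^{n_1}\cdots f_kh^{n_k}\neq e$ for all $k\geq1$, $f_i\in F$, and $n_i\neq0$.
\end{enumerate}
\end{cori}

The hypothesis on $G$ is purely geometric. By \cite{RST}, it holds for example whenever $G$ is not virtually cyclic and is merely quasi-isometric to a $\mathrm{CAT}(0)$ space containing a Morse ray. For acylindrically hyperbolic groups, selflessness is due to Ozawa \cite{Ozawa} and extreme boundaries were constructed by Yang \cite{Yang}. Proper proximality of rank one $\mathrm{CAT}(0)$ groups and mapping class groups is due to Horbez, Huang, and L\'ecureux \cite{HHL}.

\subsection{Simple Morse local-to-global groups}

A group has \emph{property $P_{naive}$} if for each finite set $F$ of non-trivial elements there is an infinite order element $h$ with $\langle f,h\rangle\cong\langle f\rangle\ast\langle h\rangle$ for all $f\in F$. Finite normal subgroups are an obstruction, and Abbott and Dahmani showed that for acylindrically hyperbolic groups they are the only one \cite{AD}. Question 6 of \cite{RST} asks whether non-elementary Morse local-to-global groups have $P_{naive}$. In the absence of finite normal subgroups, Corollary \ref{cor:algebras}(2) provides $h$ whenever $F$ consists of torsion elements. In general the answer is no.

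\begin{thmi}[Simple examples]\label{thm:monster}
Let $Q$ be a finitely generated torsion-free group and $P=Q\times\Z^2$. There is a non-elementary Morse local-to-global group $G$ containing $P$ with the following properties.
\begin{enumerate}
\item $\langle a,h\rangle=G$ for every non-trivial $a\in\Z^2$ and every $h\in G-P$.
\item $G$ is simple and does not have property $P_{naive}$.
\item $G$ has property (T), and no isometric action of $G$ on a geodesic hyperbolic space has a loxodromic element.
\end{enumerate}
\end{thmi}

The closest earlier result is the example of Abbott and Zbinden, which has the last of these properties and is built by graded small cancellation \cite{AZ}. We use Dehn filling instead. Our groups are limits of relatively hyperbolic groups, as in \cite{Osin10}.

\subsection{Outline of the paper}

Section \ref{sec:background} collects facts about Morse geodesics. Section \ref{sec:consequences} studies a group that has a Morse compactification, and proves one direction of Theorem \ref{thm:main} together with Theorem \ref{thm:dynamics} and Corollary \ref{cor:algebras}. Section \ref{sec:construction} constructs the compactification. Section \ref{sec:simple} proves Theorem \ref{thm:monster} and depends only on Section \ref{sec:background}.

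\subsection{Open questions and further directions}

The compactification that we construct depends on choices, and the groups that we construct are infinitely presented.

\begin{openQ}
Does every Morse local-to-global group have a Morse compactification to which all of its self-quasi-isometries extend continuously?
\end{openQ}

\begin{openQ}
Can a finitely presented non-elementary Morse local-to-global group be simple?
\end{openQ}

\section{Background and preliminaries}\label{sec:background}

\subsection{Morse geodesics}

Throughout, $G$ has a fixed finite generating set $S$ with word metric $d$. We write $|g|=d(e,g)$ and $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. This product does not increase when $x$ is moved towards $o$ along a geodesic.

Following \cite{RST}, a quasi-geodesic $\gamma$ is \emph{$M$--Morse} if every $(\lambda,\mu)$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ is within Hausdorff distance $M(\lambda,\mu)$ of $\gamma|_{[s,t]}$. This condition passes to subsegments. An \emph{$(L;M;\lambda,\mu)$--local Morse quasi-geodesic} is a map whose restrictions to intervals of length at most $L$ are $M$--Morse $(\lambda,\mu)$--quasi-geodesics. The group $G$ is \emph{Morse local-to-global} if for all $M,\lambda,\mu$ there is $L$ such that these maps are Morse quasi-geodesics with a common gauge and common constants. An element $g$ is \emph{Morse} if $n\mapsto g^n$ is a Morse quasi-geodesic.

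We use the following standard facts without comment.
\begin{itemize}
\item To prove that a quasi-geodesic is Morse, it suffices to bound the distance to it from quasi-geodesics with endpoints on it \cite[Lemma 2.4]{RST}.
\item A quasi-geodesic that stays close to a Morse quasi-geodesic is Morse, with controlled gauge \cite[Lemma 2.8]{RST}. Geodesics of bounded length are uniformly Morse.
\item Sampling at regular intervals and joining by geodesics turns a (local) quasi-geodesic into an edge path, with a controlled change of constants and scale. Thus the Morse and Morse local-to-global properties can be tested on finite edge paths.
\end{itemize}

Points will be vertices of the Cayley graph unless stated otherwise. A pair of points is \emph{$M$--Morse} if it is joined by an $M$--Morse geodesic, and $G^M_o=oG^M$ is the set of points that form such a pair with $o$.

\begin{lem}[{\cite{Cordes,CH}}]\label{lem:strata}
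For each gauge $M$ there are a gauge $M^+\geq M$ and $\delta\geq0$ such that the following hold for all $w,p,q,r\in G_o^M$.
\begin{enumerate}
\item Every geodesic from $p$ to $q$ is $M^+$--Morse and passes within $(p|q)_o+\delta$ of $o$.
\item $(p|r)_w\geq\min\{(p|q)_w,(q|r)_w\}-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Lemma 2.7]{RST}, triangles with vertices in $G^M_o$ have uniformly Morse sides and are uniformly slim. Hence $(p|q)_w$ agrees with $d(w,[p,q])$ up to a uniform error, and both statements follow.
\end{proof}

\begin{lem}\label{lem:midpoint}
Let $\gamma$ be an $M$--Morse geodesic, and let $\gamma'$ be a geodesic of length at least $8E$ whose endpoints are within $E$ of the corresponding endpoints of $\gamma$. Then the midpoint of $\gamma'$ is within $M(3,0)$ of $\gamma$.
\end{lem}

\begin{proof}
Let $p',q'$ be closest points of $\gamma'$ to the endpoints $p,q$ of $\gamma$. They lie within $2E$ of the ends of $\gamma'$. Thus $d(p',q')\geq4E$, and the midpoint lies between them. The path $[p,p']\ast[p',q']\ast[q',q]$ is a $(3,0)$--quasi-geodesic. For points on adjacent pieces this holds because $p'$ and $q'$ are closest points, and for points on the outer pieces it holds because $d(p',q')+2E\leq3(d(p',q')-2E)$.
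\end{proof}

\subsection{Divergence and height functions}

For an edge path $\beta$ with vertices $v_0,\dots,v_n$, all different from $o$, define its \emph{weight at $o$} to be
\[\ell_o(\beta)=\sum_{i=0}^n\frac1{d(o,v_i)}.\]
The next lemma is a form of the superlinear divergence of Morse geodesics.

\begin{lem}\label{lem:divergence}
For each gauge $N$ and all $\kappa,K\geq0$ there is $c\geq1$ with the following property. Let $\gamma$ be an $N$--Morse geodesic that passes within $\kappa$ of $o$. If an edge path $\beta$ joins the endpoints of $\gamma$ and all of its vertices are at distance at least $c$ from $o$, then $\ell_o(\beta)>K$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4]{ACGH} there is a non-decreasing sublinear function $\rho$, depending only on $N$, such that closest points of $\gamma$ to $x$ and $y$ are at most $\rho(d(x,\gamma))$ apart whenever $d(x,y)\leq d(x,\gamma)$.

Suppose $\ell_o(\beta)\leq K$, and let $r$ be the least distance from $o$ to a vertex of $\beta$. We must bound $r$, so assume $r\geq2\kappa+1$. A vertex that is $j$ edges along $\beta$ from a nearest vertex contributes at least $1/(r+j)$ to the weight. Hence $\beta$ has length at most $Ar$, where $A=2\exp(K)$. Also, $\beta$ stays at distance at least $r/2$ from some $o'\in\gamma$. Let $J\subseteq\gamma$ be the interval of radius $r/8$ about $o'$.

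In the metric graph, cut $\beta$ into at most $8A+1$ arcs of length at most $r/8$. To each arc associate the subsegment of $\gamma$ between closest points to its ends. These subsegments cover $\gamma$. If both ends of an arc are within $r/8$ of $\gamma$, then its subsegment has length at most $3r/8$ and has both ends at least $3r/8$ from $o'$, so it misses $J$. Every other subsegment has length at most $\rho(Ar)$. Therefore $r/4\leq(8A+1)\rho(Ar)$, which bounds $r$.
\end{proof}

\begin{lem}[Height criterion]\label{lem:height}
Let $Y=(x_i)$ be a sequence in $G$, indexed by an interval of $\Z$, with $d(x_i,x_{i+1})\leq A$. Let $h\colon G\to\mathbb R$ be $A$--Lipschitz with $|h(x_i)-i|\leq A$. Suppose that for each $D$ there is an integer $R(D)\geq1$ such that $|h(x)-h(y)|\leq A$ whenever $d(x,y)\leq D$ and $d(x,Y)\geq R(D)$. Then $i\mapsto x_i$ is a Morse quasi-geodesic, with gauge and constants depending only on $A$ and the function $R$.
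\end{lem}

\begin{proof}
The sequence is a quasi-geodesic because $|i-j|\leq A\,d(x_i,x_j)+2A$. Let $\beta$ be a $(\lambda,\mu)$--quasi-geodesic edge path with endpoints in $Y$, and put $D=\lceil2\lambda A^2\rceil$ and $R=R(D)$. A vertex of $\beta$ that is further than $R$ from $Y$ lies on a subpath, of length $\ell$ say, that stays at least $R$ from $Y$ and whose ends are at distance $R$ from some $x_i$ and $x_j$. Then
\[|i-j|\leq A(\ell/D+1)+2AR+2A\qquad\text{and}\qquad\ell/\lambda-\mu\leq2R+A|i-j|.\]
By the choice of $D$, these inequalities bound $\ell$.
\end{proof}

The last lemma of this section is known \cite{HSZ,AZ}. We include its short proof.

\begin{lem}\label{lem:countable}
If $G$ is Morse local-to-global, there are gauges $M_1\leq M_2\leq\cdots$ such that for each gauge $M$ there is $k$ for which all $M$--Morse geodesics between vertices are $M_k$--Morse.
\end{lem}

\begin{proof}
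Given $M$ and an integer $L$, let $F$ be the finite set of labels of $M$--Morse geodesics of length at most $L$. If $L$ is large, then the paths all of whose subpaths of length at most $L$ have labels in $F$ admit a common gauge. These paths include all $M$--Morse geodesics. There are only countably many pairs $(L,F)$. Enumerate those that admit a common gauge, choose one gauge for each, and take successive maxima.
\end{proof}

\section{Consequences of a Morse compactification}\label{sec:consequences}

In this section $\Gb$ is a Morse compactification of $G$. Fix a compatible metric $\varrho$ on $\Gb$, and set $\varrho_o(x,y)=\varrho(o^{-1}x,o^{-1}y)$ for $o\in G$. By compactness, (C1)--(C3) have the following uniform versions.
\begin{enumerate}[(U1)]
\item For all $\alpha>0$ and $D$ there is $R$ such that $\varrho_o(x,y)<\alpha$ whenever $d(x,y)\leq D$ and $d(o,x)\geq R$.
\item For all $M$ and $\delta$ there are $\alpha>0$ and $L$ such that $\varrho_o(x,y)\geq3\alpha$ whenever $x,y\in G_o^M$ are at distance at least $L$ from $o$ and $(x|y)_o\leq\delta$.
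\item For all $M$ and $\alpha>0$ there is $L$ such that, if $(p,q)$ is $M$--Morse and $d(p,q)\geq L$, then every $x\in\Gb$ satisfies $\varrho_p(x,q)<\alpha$ or $\varrho_q(x,p)<\alpha$.
\end{enumerate}
For (U3), apply (C3) to the elements $p^{-1}q$ and the points $q^{-1}x$.

\subsection{The local-to-global property}

\begin{thm}\label{thm:converse}
A group with a Morse compactification is Morse local-to-global.
\end{thm}

\begin{proof}
Fix $M,\lambda,\mu$. Let $M'$ be a gauge for the geodesics joining the endpoints of $M$--Morse $(\lambda,\mu)$--quasi-geodesics. Take $\alpha$ from (U2) for $M'$ and $\delta=M(1,0)$. Choose a multiple $L$ of $4$ such that $L/(4\lambda)-\mu$ exceeds the lengths required in (U2) and (U3).

Let $\gamma$ be a finite edge path that is an $(L;M;\lambda,\mu)$--local Morse quasi-geodesic. We can assume that its length exceeds $L$. Cut it at vertices $x_0,\dots,x_n$ into pieces of lengths between $L/4$ and $L/2$. Each pair $(x_i,x_{i+1})$ is $M'$--Morse, and $(x_{i-1}|x_{i+1})_{x_i}\leq\delta$. Define
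\[A_i=\{x\in G:\varrho_{x_i}(x,x_{i+1})<\alpha\},\qquad B_i=\{x\in G:\varrho_{x_i}(x,x_{i-1})<\alpha\}\]
for $0\leq i<n$ and $0<i\leq n$, respectively. By (U2), the $\varrho_{x_i}$--distance between $A_i$ and $B_i$ is at least $\alpha$. By (U3), $A_i\cup B_{i+1}=G$. Hence $A_{i+1}\subseteq A_i$. Let $h(x)$ be the number of indices $i$ with $x\in A_i$. Since $x_i\in A_{i-1}$ and $x_i\in B_{i+1}$, we have $h(x_i)\in\{i,i+1\}$. In particular, $i\mapsto x_i$ is at most two-to-one.

Suppose $d(x,y)\leq D$ and $i$ lies strictly between $h(x)$ and $h(y)$. Then one of $x,y$ is in $A_i$ and the other is in $B_i$, so $d(x,x_i)<R(D)$, where $R(D)$ comes from (U1). Taking $D=1$ shows that $h$ is Lipschitz, with a constant depending only on the size of a ball of radius $R(1)$. It also follows that $|h(x)-h(y)|\leq1$ when $x$ is at least $R(D)$ from every $x_i$. By Lemma \ref{lem:height}, the sequence $(x_i)$ is a uniform Morse quasi-geodesic, and therefore so is $\gamma$.
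\end{proof}

\subsection{Morse points and Morse elements}

\begin{lem}\label{lem:identify}
If $x_n,y_n\in G^M$ and $(x_n|y_n)_e\to\infty$, then $\varrho(x_n,y_n)\to0$.
\end{lem}

\begin{proof}
Let $w_n$ be the point at distance $\lfloor(x_n|y_n)_e/2\rfloor$ from $e$ on an $M$--Morse geodesic from $e$ to $x_n$. Then $(e|x_n)_{w_n}=0$, and Lemma \ref{lem:strata} gives $(e|y_n)_{w_n}=|w_n|-(w_n|y_n)_e\leq\delta$. Pass to a subsequence along which $w_n^{\pm1}\to\xi^\pm$ and both $w_n^{-1}x_n$ and $w_n^{-1}y_n$ converge. All of these elements lie in $G^{M^+}$, so the last two limits differ from $\xi^-$ by (C2). By (C3), both $x_n$ and $y_n$ converge to $\xi^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamics}(1)]
By Lemma \ref{lem:identify} and (C2), every Morse ray from $e$ converges in $\Gb$, and two such rays have the same limit exactly when they are asymptotic. The resulting injection of the Morse boundary is equivariant by (C1). By Lemma \ref{lem:identify} it is continuous on the rays of each fixed gauge, so it is continuous for the direct limit topology.

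If $g$ is Morse, then $\langle g\rangle$ lies in some $G^M$. By Lemma \ref{lem:identify} and (C2), the sequences $g^n$ and $g^{-n}$ have distinct limits. Now (C3) gives north--south dynamics.

Conversely, suppose that $g$ has north--south dynamics. Let $\Omega=\Gb-\{g^\pm\}$, and let $U$ be a closed neighborhood of $g^+$ that misses $g^-$. For $x\in\Omega$ put $h(x)=\max\{n:g^{-n}x\in U\}$. This function is bounded on compact subsets of $\Omega$, and $h(gx)=h(x)+1$. The set $h^{-1}(0)\subseteq U-gU$ has compact closure in $\Omega$. Let $V\subseteq\Omega$ be a compact neighborhood of this closure. For each $D$, (C1) shows that $V$ contains the $D$--ball about all but finitely many $x\in G\cap h^{-1}(0)$. Translating by powers of $g$, we see that $h$ is Lipschitz on $G$, and that $|h(x)-h(y)|\leq\sup_V|h|$ when $d(x,y)\leq D$ and $x$ is far enough from $\langle g\rangle$. By Lemma \ref{lem:height}, $g$ is Morse.
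\end{proof}

We call the points in the image of the Morse boundary \emph{Morse points}.

\begin{lem}\label{lem:three}
The pointwise stabilizer of three distinct Morse points is finite.
\end{lem}

\begin{proof}
Let $\gamma$ be an $M$--Morse ray from $e$ to one of the points. If $a$ is in the stabilizer, then $a\gamma$ is asymptotic to $\gamma$. By Lemma \ref{lem:midpoint} it comes within $M(3,0)$ of $\gamma$. Lemma \ref{lem:strata} now places the whole stabilizer in a single set $G^{M'}$. If the stabilizer were infinite, (C3) would give a sequence in it under which two of the three fixed points have the same limit.
\end{proof}

\subsection{The extreme boundary}

\begin{proof}[Proof of Theorem \ref{thm:dynamics}(2) and (3)]
By \cite[Corollary 4.9]{RST}, $G$ contains a stable free subgroup of rank two. Its generators are Morse, and their four fixed points are distinct by (C2). A probability measure invariant under a north--south homeomorphism is supported on the two fixed points. Hence $G$ preserves no probability measure on $\Gb$. In particular, all orbits are infinite.

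Each Morse point $\xi^+$ is the limit of a sequence $g_n$ in some $G^M$, and we can assume $g_n^{-1}\to\xi^-$. Every orbit contains a point other than $\xi^-$, so it accumulates at $\xi^+$ by (C3). Thus $Z$ is minimal, and being infinite it has no isolated points. Given non-empty open sets $U,V\subseteq Z$, minimality provides a Morse element $g$ with $g^-\in U$ and an element $k$ with $kg^+\in V$. Then $kg^n(Z-U)\subseteq V$ for large $n$. This proves (2).

For a non-empty open $U\subseteq Z$, the pointwise stabilizer $\Fix(U)$ is finite by Lemma \ref{lem:three}. If $U$ is not dense, then by (2) it can be moved into any non-empty open set $V$, and so $|\Fix(V)|\leq|\Fix(U)|$. Thus $|\Fix(U)|$ is the same for all non-empty, non-dense open sets $U$. Now let $a$ fix a non-empty open set pointwise, and let $z\in Z$. Choose a non-empty open set $V$ fixed pointwise by $a$ and an open neighborhood $W$ of $z$ such that $V\cup W$ is not dense. Then $\Fix(V\cup W)=\Fix(V)$, so $az=z$. Hence the kernel $K(G)$ is finite and $G/K(G)$ acts topologically freely.

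Finally, if $a$ belongs to a finite normal subgroup, then $d(x,ax)=|x^{-1}ax|$ is bounded. By (C1), $a\in K(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebras}]
By Theorem \ref{thm:existence} below, $G$ has a Morse compactification. A group is properly proximal exactly when the algebra of right-invariant elements of $\ell^\infty(G)/c_0(G)$ has no left-invariant state \cite[Theorem 4.3]{BIP}. By (C1), this algebra contains $C(\partial\Gb)$, and we have just seen that $\partial\Gb$ has no invariant probability measure.

Assume that $K(G)$ is trivial. An infinite countable group with a topologically free extreme boundary has selfless reduced $C^*$--algebra \cite[Theorem 1]{Ozawa}. The other properties in (1) are consequences of selflessness \cite[Theorem 3.1]{Robert}.

For (2), use topological freeness to choose a non-empty open $U\subseteq Z$ with $fU\cap U=\emptyset$ and $fU\cup U\neq Z$ for all $f\in F$. Some Morse element has both fixed points in $U$, and a large power $h$ of it satisfies $h^n(Z-U)\subseteq U$ for all $n\neq0$. The element $f_1h^{n_1}\cdots f_kh^{n_k}$ then maps $Z-U$ into the proper subset $f_1U$.
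\end{proof}

\section{Compactifications of Morse local-to-global groups}\label{sec:construction}

In this section $G$ is Morse local-to-global. We complete the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:existence}
The group $G$ has a Morse compactification.
\end{thm}

\subsection{A sketch of the proof of Theorem \ref{thm:existence}}

For every $x\in G$ and every long oriented Morse segment, we want to decide whether $x$ lies ahead of the segment or behind it. These decisions will be the coordinates of $\Gb$. Closest point projection is not good enough. It locates $x$ along a Morse geodesic only up to a sublinear error, and projections to two different Morse geodesics need not be consistent. We proceed as follows.

\begin{enumerate}[{Step} 1:]
\item Organize the Morse segments of a fixed gauge into chains, and formulate what a consistent projection to all chains is (Section \ref{subsec:chains}).
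\item Give a rule that turns a partial decision into such a projection: orient each segment towards the side on which there is more room for $x$ (Section \ref{subsec:sharpening}).
\item Obtain a partial decision from superlinear divergence (Section \ref{subsec:geometric}).
\item Show that, for distant $x$, the projection for one gauge can be computed from the projection for a much larger gauge, without worsening its constants (Section \ref{subsec:gauges}).
\item Take a limit to obtain a compatible tower of projections, and verify (C1)--(C3) (Section \ref{subsec:tower}).
\end{enumerate}

The consistent orientations in Step 1 are in the spirit of Sageev's construction \cite{Sageev}, and the rule in Step 2 is a continuous version of the usual method of solving a $2$--satisfiability problem by ranking its literals.

We write $[t]_a^b$ for the point of $[a,b]$ closest to $t\in[-\infty,\infty]$.

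\subsection{Chains and projections}\label{subsec:chains}

\begin{defn}[Chain structure]
A \emph{chain structure} is a triple $\W=(M,\delta,L)$, where $M$ is a gauge, $\delta\geq0$, and $L$ is a positive integer. A \emph{step} is an ordered $M$--Morse pair $s=(s_-,s_+)$ with $L\leq d(s_-,s_+)\leq2L$. Its reverse is $\bar s=(s_+,s_-)$. We write $s\to t$ if $s_+=t_-$ and $(s_-|t_+)_{s_+}\leq\delta$. A \emph{chain} is a sequence $s_1\to\cdots\to s_n$ with $n\geq1$. Its \emph{vertices} are $x_0,\dots,x_n$, where $s_i=(x_{i-1},x_i)$.

The structure is \emph{admissible} if there are $N$ and $\kappa$ such that every chain has $d(x_0,x_n)\geq n$ and has all its vertices within $\kappa$ of an $N$--Morse geodesic from $x_0$ to $x_n$.
\end{defn}

Chains can be reversed, and two chains can be spliced along a common step. An $M$--Morse geodesic of length at least $L$ can be cut into steps. These form a chain, which we call a \emph{$\W$--subdivision} of the geodesic. In an admissible structure, $(x_i|x_k)_{x_j}\leq\kappa$ whenever $i\leq j\leq k$.

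\begin{lem}\label{lem:admissible}
For all $M$ and $\delta$, the structure $(M,\delta,L)$ is admissible once $L$ is large enough.
\end{lem}

\begin{proof}
Join consecutive vertices of a chain by $M$--Morse geodesics. The resulting path is $L$--locally a $(1,2\delta)$--quasi-geodesic. By \cite[Lemma 2.15]{RST} it is $L$--locally Morse, with a gauge depending only on $M$ and $\delta$. For large $L$ it is therefore a Morse $(\lambda,\mu)$--quasi-geodesic, with gauge and constants independent of $L$. This provides $N$ and $\kappa$, and $d(x_0,x_n)\geq nL/\lambda-\mu\geq n$ when $L$ is large.
\end{proof}

We say that a chain \emph{leads away from $x$} if $x_0$ is a closest vertex of the chain to $x$.

\begin{defn}[Projection]
An \emph{$(\varepsilon,R)$--projection} for $\W$ assigns a number $u_x(s)\in[-1,1]$ to each $x\in G$ and each step $s$, so that $u_{gx}(gs)=u_x(s)$ for all $g\in G$ and the following hold.
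\begin{enumerate}[(P1)]
\item $u_x(\bar s)=-u_x(s)$, and if $s\to t$, then $u_x(s)=1$ or $u_x(t)=-1$.
\item If a chain of $n$ steps leads away from $x$ and $n\geq\varepsilon d(x,x_0)+R$, then $u_x(s_n)=-1$.
\item If $d(x,y)\leq1$ and $d(x,s_-)\geq R$, then $|u_x(s)-u_y(s)|\leq\varepsilon$.
\end{enumerate}
\end{defn}

The value $1$ means that $x$ is ahead of the step. By (P1), if a step of a chain has value greater than $-1$, then all earlier steps have value $1$. If it has value less than $1$, then all later steps have value $-1$.

In the next two subsections, $\W=(M,\delta,L)$ is a fixed admissible structure with constants $N,\kappa$.

\subsection{Completing a partial orientation}\label{subsec:sharpening}

A \emph{partial orientation} is a function $b$ from steps to $[0,1]$ such that
\begin{equation}\label{eq:partial}
s\to t\quad\Longrightarrow\quad\min\{b(s),b(\bar t)\}=0.
\end{equation}
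One should think of $b(s)$ as the confidence that a given point lies behind $s_+$, in the direction from which $s$ arrives. For an integer $m\geq1$, we say that $b$ is \emph{$m$--decisive} on a chain if $b(s_j)=1$ or $b(\bar s_i)=1$ whenever $j-i\geq m$. This condition is unchanged when the chain is reversed.

For $1\leq n\leq\infty$, an \emph{$n$--chain at $s$} is a chain of at most $n$ steps whose first step is $s$ or $\bar s$. Define
\[D^n_b(s)=\sup\sum_i\bigl(1-b(s_i)\bigr),\qquad U^n_b(s)=\bigl[\,2D^n_b(s)-2D^n_b(\bar s)\,\bigr]_{-1}^1,\]
where the supremum is over chains of at most $n$ steps with first step $s$. We omit the superscript when $n=\infty$. For finite $n$,
\begin{equation}\label{eq:lipschitz}
|U^n_b(s)-U^n_{b'}(s)|\leq4\max\sum_i|b(s_i)-b'(s_i)|,
\end{equation}
where the maximum is over the $n$--chains at $s$.

\begin{lem}\label{lem:sharpen}
Let $b$ be a partial orientation that is $m$--decisive on every chain containing $s$.
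\begin{enumerate}
\item If some chain $s=s_1\to\cdots\to s_j$ has $j\geq m+2$ and $b(s_j)<1$, then $U^n_b(s)=1$ for all $n$.
\item $U^n_b(s)$ is well defined and independent of $n$ for $m+1\leq n\leq\infty$.
\end{enumerate}
If such an $m$ exists for every step $s$, then $U_b$ satisfies \emph{(P1)}.
\end{lem}

\begin{proof}
In the situation of (1), decisiveness gives $b(\bar s_2)=1$. Hence $b(s)=0$ and $D^n_b(s)\geq1$. Any chain $s_i\to\cdots\to s_1$, indexed so that $i\leq1$, can be spliced to the given chain, and decisiveness gives $b(\bar s_i)=1$. Thus $D_b(\bar s)=0$, which proves (1). If (1) applies to neither $s$ nor $\bar s$, then $D^n_b=D^{m+1}_b$ at both steps for all $n\geq m+1$. This proves (2).

Antisymmetry of $U_b$ is clear. If $s\to t$, then also $\bar t\to\bar s$, so
\[D_b(s)\geq D_b(t)+1-b(s)\qquad\text{and}\qquad D_b(\bar t)\geq D_b(\bar s)+1-b(\bar t).\]
If either left side is infinite, then $U_b(s)=1$ or $U_b(t)=-1$. Otherwise we add the inequalities and use \eqref{eq:partial} to obtain
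\[\bigl(D_b(s)-D_b(\bar s)\bigr)-\bigl(D_b(t)-D_b(\bar t)\bigr)\geq1,\]
which gives the same conclusion.
\end{proof}

Let $0<\eta\leq1/(100L)$ and $c\geq1$. An equivariant family $(b_x)_{x\in G}$ of partial orientations is \emph{$(\eta,c)$--accurate} if $b_x(s_n)=1$ for every chain of $n\geq\eta d(x,x_0)+c$ steps that leads away from $x$.

\begin{lem}\label{lem:accurate}
Let $(b_x)$ be $(\eta,c)$--accurate. Then $b_x$ is $m(x,s)$--decisive on every chain containing $s$, where $m(x,s)=\lceil2\eta d(x,s_-)+2c\rceil$. The family $u_x=U_{b_x}$ satisfies \emph{(P1)}, and it satisfies \emph{(P2)} with constants $(6\eta,6c+6)$.
\end{lem}

\begin{proof}
Let $x_p$ be a closest vertex to $x$ on a chain containing $s$. If $j-i\geq m(x,s)$, then one of $j-p$ and $p-(i-1)$ is at least $\eta d(x,x_p)+c$. Applying accuracy from $x_p$ forwards or backwards gives $b_x(s_j)=1$ or $b_x(\bar s_i)=1$. Lemma \ref{lem:sharpen} now gives (P1).

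Suppose that a chain of $n\geq6\eta d+6c+6$ steps leads away from $x$, where $d=d(x,x_0)$. Put $m=m(x,s_n)$ and $i=n-m-2$. We have
\[m\leq2\eta(d+2Ln)+2c+1\leq2\eta d+n/2+2c+1,\]
so $i\geq\eta d+c$. Hence $b_x(s_i)=1$ and $b_x(\bar s_{i+1})=0$. Since $\bar s_{i+1}$ is step number $m+2$ of the reversed chain, Lemma \ref{lem:sharpen}(1) gives $u_x(\bar s_n)=1$.
\end{proof}

\subsection{Partial orientations from divergence}\label{subsec:geometric}

For $K\geq1$, let $c(K)$ be the constant of Lemma \ref{lem:divergence} for $N$, $\kappa$, and $5K$. An edge path is \emph{$K$--clear of $o$} if all of its vertices are at distance at least $c(K)$ from $o$. For a step $s$ with $s_+=o$, let $\Lambda^K(x,s)\in[0,\infty]$ be the infimum of $\ell_o(\beta)$ over the paths $\beta$ that are $K$--clear of $o$ and join $x$ to a vertex of some chain with last step $s$. Put
\[a^K_x(s)=\bigl[\,2-\Lambda^K(x,s)/K\,\bigr]_0^1.\]

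\begin{lem}\label{lem:geometric}
Let $s$ be a step with $s_+=o$, and let $\beta$ be a path from $x$ to $y$ that is $K$--clear of $o$.
\begin{enumerate}
\item $|a^K_x(s)-a^K_y(s)|\leq\ell_o(\beta)/K$.
\item If $s\to t$ and $\ell_o(\beta)\leq1$, then $\min\{a^K_x(s),a^K_y(\bar t)\}=0$.
\end{enumerate}
Moreover, if $K\geq200L$, then $(a^K_x)$ is a $(2/K,\,2c(K)+2)$--accurate family of partial orientations.
\end{lem}

\begin{proof}
Item (1) follows by concatenating paths. If both numbers in (2) were positive, then concatenation would give a path of weight less than $4K+1\leq5K$ that is $K$--clear of $o$ and joins the ends of a chain passing through $o$. This contradicts Lemma \ref{lem:divergence}.

If $a^K_x(s)>0$, then the one-vertex path at $x$ is $K$--clear of $o$, so (2) gives \eqref{eq:partial}. Now let a chain of $n\geq2d/K+2c(K)+2$ steps lead away from $x$, where $d=d(x,x_0)$. Every vertex $z$ of a geodesic from $x$ to $x_0$ satisfies $d(z,x_n)\geq d(z,x_0)$, and hence $d(z,x_n)\geq d(x_0,x_n)/2\geq n/2$. This geodesic is therefore $K$--clear of $x_n$ and has weight at most $2(d+1)/n\leq K$. Thus $a^K_x(s_n)=1$.
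\end{proof}

\subsection{Passing between Morse gauges}\label{subsec:gauges}

The next proposition is the heart of the proof. The important point is that $R$ does not depend on the larger structure $\W'$ or on $R_0$.

\begin{prop}\label{prop:descent}
Let $\W$ be admissible and $0<\varepsilon<1$. There is $R\geq1$ such that $\W$ has an $(\varepsilon,R)$--projection and the following holds.

For every gauge $M_*$ and every $r\geq0$, there are an admissible structure $\W'=(M',\delta',L')$ with $M'\geq M_*$ and constants $C\geq1$ and $\varepsilon_0>0$ such that, for each $R_0\geq1$, there is $R'$ with the following property. Given an $(\varepsilon_0,R_0)$--projection $v$ for $\W'$, there is an $(\varepsilon,R)$--projection $u$ for $\W$ such that, for each step $s$ and all $x,y$ at distance at least $R'$ from $s_-$:
\begin{enumerate}[\upshape(Q1)]
\item $|u_x(s)-u_y(s)|\leq C\max\{|v_x(t)-v_y(t)|:d(s_-,t_-)\leq C\}$.
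\item Let $t_1\to\cdots\to t_n$ be a $\W'$--subdivision of an $M_*$--Morse geodesic that starts within $r$ of $s_-$. If $n\geq C$, $v_x(t_n)>0$, and $v_y(t_n)>0$, then $|u_x(s)-u_y(s)|\leq\varepsilon$.
\end{enumerate}
\end{prop}

Here and below, a maximum over the empty set is $0$.

\begin{proof}
\emph{A projection for $\W$.} Set
\[\eta=\frac{\varepsilon}{100L},\qquad K=\frac2\eta,\qquad c=2c(K)+2,\qquad R=\frac{10c}{\eta},\]
and write $a=a^K$. This family is $(\eta,c)$--accurate.

Let $b$ be any $(\eta,c)$--accurate family. By Lemma \ref{lem:accurate}, $U_{b_x}$ satisfies (P1) and (P2) with constants $(\varepsilon,R)$. Suppose that $d:=d(x,s_-)\geq R$ and $d(x,y)\leq1$, and put $n=\lfloor3\eta d\rfloor$. Then $n\geq m(y,s)+1$ and $2Ln\leq d/4$. By Lemma \ref{lem:sharpen},
\begin{equation}\label{eq:local}
U_{b_y}(s)=U^n_{b_y}(s),\text{ and all vertices of $n$--chains at $s$ are at least $d/2$ from $y$.}
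\end{equation}
This includes the case $y=x$. On the steps of these chains, Lemma \ref{lem:geometric}(1) gives $|a_x-a_y|\leq4/(Kd)\leq2/d$. By \eqref{eq:lipschitz}, $|U_{a_x}(s)-U_{a_y}(s)|\leq24\eta\leq\varepsilon$. Thus $(U_{a_x})$ is an $(\varepsilon,R)$--projection.

\medskip
\emph{The structure $\W'$.} By Lemma \ref{lem:strata}, there is a gauge $N_1\geq N,M_*$ with the following property. If $o$ and $o'$ are vertices of a common $\W$--chain, then $G_o^{N_1}$ contains the vertices of every $M_*$--Morse geodesic that starts within $r$ of $o'$. Let $N_1^+$ and $\delta_1\geq\kappa$ be given by Lemma \ref{lem:strata} for $N_1$. Choose $L'>\max\{2L,2\delta_1\}$ so that $\W'=(N_1^+,2\delta_1,L')$ is admissible. Define
\begin{gather*}
K'=\frac{200(L')^2}{\varepsilon},\qquad T=\lceil c(K')\rceil+10L',\qquad m_0=2L'(2T+3),\\
\varepsilon_0=\frac{\eta}{4m_0},\qquad C=r+10L(m_0+1).
\end{gather*}
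The function $c(\cdot)$ still refers to $\W$. Let $v$ be an $(\varepsilon_0,R_0)$--projection for $\W'$.

For $o\in G$, let $O(o)$ be the finite set of $\W'$--steps $t$ such that
\[t_\pm\in G_o^{N_1},\qquad(o|t_+)_{t_-}\leq\delta_1,\qquad T\leq d(o,t_-)\leq T+2L'.\]
These are steps at distance about $T$ from $o$ that point away from $o$.

\begin{claim}\label{claim:close}
If $t,t'\in O(o)$ and $v_x(t),v_x(t')>0$, then $d(t_-,t'_-)\leq4L'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:close}]
Write $p=t_-$ and $p'=t'_-$, and suppose $d(p,p')>4L'$. Then $(o|p')_p>L'>2\delta_1$. Since
\[\delta_1\geq(o|t_+)_p\geq\min\{(o|p')_p,(p'|t_+)_p\}-\delta_1,\]
we get $(p'|t_+)_p\leq2\delta_1$. In the same way $(p|t'_+)_{p'}\leq2\delta_1$. Hence $\bar t$, followed by a subdivision of a geodesic from $p$ to $p'$, followed by $t'$, is a $\W'$--chain. Since $v_x(t')>0$, (P1) gives $v_x(\bar t)=1$. This contradicts $v_x(t)>0$.
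\end{proof}

A geodesic between $t_-$ and $t'_-$ as in Claim \ref{claim:close} is $K'$--clear of $o$, and its weight at $o$ is at most $10L'/T\leq1$. We use these points as substitutes for $x$. For a $\W$--step $s$, define
\[a'_x(s)=\max_{t\in O(s_+)}\ \min\bigl\{[v_x(t)]_0^1,\ a^{K'}_{t_-}(s)\bigr\}.\]
By Lemma \ref{lem:geometric}(2), this is an equivariant family of partial orientations. By Lemma \ref{lem:geometric}(1),
\begin{equation}\label{eq:proxy}
0\leq a'_x(s)-a^{K'}_{t_-}(s)\leq\frac{10L'}{K'T}\qquad\text{whenever }t\in O(s_+)\text{ and }v_x(t)=1.
\end{equation}

\begin{claim}\label{claim:decisive}
Each $a'_x$ is $m_0$--decisive on every chain. If a chain of $n$ steps leads away from $x$ and $n\geq2L'(\varepsilon_0d(x,x_0)+R_0+T+2)$, then $a'_x(s_n)=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:decisive}]
Take a $\W$--chain with vertices $x_0,\dots,x_n$. Put $y_0=x_0$, and let $y_l$ be the first vertex after $y_{l-1}$ at distance at least $L'$ from $y_{l-1}$. The process stops at some $y_k$ with $d(y_k,x_n)<L'$. The pairs $t_l=(y_{l-1},y_l)$ form a $\W'$--chain, and admissibility of $\W$ gives $k\geq n/(2L')-1$. We show the following.
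\begin{enumerate}[(i)]
\item If $v_x(t_l)=-1$ for some $l\leq k-T$, then $a'_x(s_n)=1$.
\item If $v_x(t_l)=1$ for some $l\geq T+1$, then $a'_x(\bar s_1)=1$.
\end{enumerate}
In case (i), $d(y_l,x_n)\geq T$. Let $j\geq l$ be the last index with $d(y_j,x_n)\geq T$. Then $j<k$, so $\bar t_j\in O(x_n)$, and $v_x(\bar t_j)=1$ by (P1). The one-vertex path at $y_j$ shows that $a^{K'}_{y_j}(s_n)=1$. Hence $a'_x(s_n)=1$. In case (ii), let $j\leq l$ be the first index with $d(x_0,y_{j-1})\geq T$, and argue in the same way with $t_j\in O(x_0)$.

If $n\geq m_0$, then $k\geq2T+2$, and (P1) for $t_{T+1}\to t_{T+2}$ shows that (i) or (ii) applies. Using this for subchains proves decisiveness. If the chain leads away from $x$, then so does $t_1\to\cdots\to t_k$. By (P2), case (i) applies with $l=\lceil\varepsilon_0d(x,x_0)+R_0\rceil$ under the stated bound on $n$.
\end{proof}

\emph{Interpolation.} We use $a$ for nearby points and $a'$ for distant points. Put
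\[r_0=4L'(2L+1/\eta)(R_0+T+2),\qquad\chi_i(x,s)=\bigl[\,d(x,s_+)/r_0-i\,\bigr]_0^1\quad(i=1,2),\]
and define
\[b_x(s)=\min\bigl\{1,\ a_x(s)+\chi_2(x,s),\ a'_x(s)+1-\chi_1(x,s)\bigr\},\qquad u_x=U_{b_x}.\]
We always have $b\geq\min\{a,a'\}$. If $d(x,s_+)\leq2r_0$, then $b\leq a$, with equality if $d(x,s_+)\leq r_0$. If $d(x,s_+)\geq2r_0$, then $b\leq a'$, with equality if $d(x,s_+)\geq3r_0$. When $s\to t$, the steps $s$ and $\bar t$ end at the same point, so $b_x$ satisfies \eqref{eq:partial}.

The family $b$ is $(\eta,c)$--accurate. Indeed, let a chain of $n\geq\eta d(x,x_0)+c$ steps lead away from $x$. Then $a_x(s_n)=1$, which suffices if $d(x,x_n)\leq r_0$. Otherwise $r_0<d(x,x_n)\leq(1/\eta+2L)n$, so $n/2\geq2L'(R_0+T+2)$. We also have $n/2\geq2L'\varepsilon_0d(x,x_0)$. By Claim \ref{claim:decisive}, $a'_x(s_n)=1$ as well. Therefore $u$ satisfies (P1) and (P2).

To prove (P3), let $x,y,d,n$ be as in \eqref{eq:local}, and consider a step $s'$ of an $n$--chain at $s$. When $x$ is replaced by $y$, the value of $a$ at $s'$ changes by at most $2/d$. Each $\chi_i$ changes by at most $1/r_0$, and it changes only if $d/2\leq3r_0$, so the change is at most $6/d$. If both $x$ and $y$ are within $r_0$ of $s'_+$, then $a'$ plays no role. Otherwise $d(x,t_-)\geq R_0$ for all $t\in O(s'_+)$, and (P3) for $v$ shows that $a'$ changes by at most $\varepsilon_0<1$. In that case the change is zero unless $a'_x(s')$ or $a'_y(s')$ lies in $(0,1)$.

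At most $m_0+1$ steps of any chain have $a'_x\in(0,1)$. For if $s_i$ and $s_j$ do and $i<j$, then $a'_x(\bar s_{i+1})=0$ and $a'_x(s_j)<1$, so $j-i\leq m_0$ by decisiveness. The same holds for $y$. Thus \eqref{eq:lipschitz} gives
\[|u_x(s)-u_y(s)|\leq4\Bigl(3\eta d\cdot\frac8d+4m_0\varepsilon_0\Bigr)=100\eta\leq\varepsilon.\]
Hence $u$ is an $(\varepsilon,R)$--projection.

\medskip
\emph{Properties \textup{(Q1)} and \textup{(Q2)}.} Let $R'=\max\{R,6r_0\}$, and suppose $d(x,s_-)\geq R'$. Then $b_x=a'_x$ on all the chains in \eqref{eq:local}, and the number $n$ there is at least $m_0+1$. By Claim \ref{claim:decisive} and Lemma \ref{lem:sharpen}(2),
\begin{equation}\label{eq:far}
u_x(s)=U^{m_0+1}_{a'_x}(s).
\end{equation}
The vertices of $(m_0+1)$--chains at $s$ are within $2L(m_0+1)$ of $s_-$. Now (Q1) follows from \eqref{eq:lipschitz} and the definition of $a'$.

In the situation of (Q2), let $z$ be the initial point of the geodesic and write $t_n=(p,q)$. Let $o$ be a vertex of an $(m_0+1)$--chain at $s$. Then $z,p,q\in G^{N_1}_o$. By the choice of $C$, both $d(o,p)$ and $(z|o)_p$ are at least
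\[d(z,p)-d(z,o)\geq m_0\geq T+2L'>\delta_1.\]
Since $(z|q)_p=0$, Lemma \ref{lem:strata}(2) gives $(o|q)_p\leq\delta_1$. Thus a subdivision of an $N_1$--Morse geodesic from $o$ to $p$, followed by $t_n$, is a $\W'$--chain. By (P1), $v_x=v_y=1$ on each step of this subdivision, and one of these steps belongs to $O(o)$. By \eqref{eq:proxy}, $a'_x$ and $a'_y$ differ by at most $10L'/(K'T)$ on every step ending at $o$. Since $m_0+1\leq5L'T$, equations \eqref{eq:lipschitz} and \eqref{eq:far} give
\[|u_x(s)-u_y(s)|\leq4\cdot5L'T\cdot\frac{10L'}{K'T}=\varepsilon.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}\label{subsec:tower}

\begin{proof}
\emph{The tower.} Let $(M_k)$ be the gauges from Lemma \ref{lem:countable}. Start with any admissible $\W_1$ and with $\varepsilon_1=1/2$. Given $\W_k$ and $\varepsilon_k$, let $R_k$ be the constant $R$ of Proposition \ref{prop:descent}. Apply the proposition with $M_*=M_k$ and $r=r_k:=k+C_1+\cdots+C_{k-1}$ to obtain $\W_{k+1}$, $C_k$, and $\varepsilon_0$. Put
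\[\varepsilon_{k+1}=\min\Bigl\{\varepsilon_0,\ \frac1{(k+1)C_1\cdots C_k}\Bigr\}.\]
This determines $R_{k+1}$. Let $R_k'$ be the constant $R'$ for $R_0=R_{k+1}$.

For any $n$, we can start with an $(\varepsilon_n,R_n)$--projection for $\W_n$ and descend. This gives $(\varepsilon_k,R_k)$--projections $u^k$ for $k\leq n$ such that each pair $(u,v)=(u^k,u^{k+1})$ satisfies (Q1) and (Q2). None of the constants depends on $n$, and (P1)--(P3), (Q1), and (Q2) are preserved by pointwise limits. A diagonal argument therefore gives such projections $u^k$ for all $k$ at once.

\medskip
\emph{The space.} Let $\mathcal F$ be the countable set of functions $x\mapsto u^j_x(s)$ on $G$, where $j\geq1$ and $s$ is a $\W_j$--step. Embed $G$ in a countable product of intervals, using as coordinates these functions and the indicator functions of points. Let $\Gb$ be the closure of the image. It is compact and metrizable, and $G$ is an open, dense, discrete subspace. The action of $G$ extends because it permutes the coordinates. The functions in $\mathcal F$ separate the points of $\partial\Gb$.

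Fix $f\in\mathcal F$, and let $k$ be large. Iterating (Q1) shows that, for all $x,y$ outside a finite set,
\[|f(x)-f(y)|\leq C_1\cdots C_{k-1}\max\{|u^k_x(t)-u^k_y(t)|:|t_-|\leq r_k\}.\]
We have $C_1\cdots C_{k-1}\varepsilon_k\leq1/k$. By (P3) and (Q2), there is therefore a finite set $F=F(f,k)$ such that $|f(x)-f(y)|\leq1/k$ for all $x,y\notin F$ that satisfy one of the following conditions.
\begin{enumerate}[(a)]
\item $d(x,y)\leq1$.
\item $u^{k+1}_x(t_l)>0$ and $u^{k+1}_y(t_l)>0$, where $l\geq C_k$ and $t_l$ is step number $l$ in a $\W_{k+1}$--subdivision of an $M_k$--Morse geodesic starting at $e$.
\end{enumerate}
Since $k$ can be arbitrarily large, case (a) proves (C1).

\medskip
\emph{Verification of \textup{(C2)}.} Let $x_n,y_n\in G^M$ converge to boundary points, and suppose that $(x_n|y_n)_e$ is bounded along a subsequence. By Lemma \ref{lem:strata}, the geodesics from $x_n$ to $y_n$ are $M_k$--Morse for a fixed $k$ and pass uniformly close to $e$. After passing to a further subsequence, their $\W_{k+1}$--subdivisions have a common step $s$. The number of steps on either side of $s$ tends to infinity. By (P2), $u^{k+1}_{x_n}(s)=-1$ and $u^{k+1}_{y_n}(s)=1$ for large $n$. Hence the two limits differ.

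\medskip
\emph{Verification of \textup{(C3)}.} Let $g_n\in G^M$ satisfy $g_n^{\pm1}\to\xi^\pm\in\partial\Gb$, and let $z_n\to\zeta\neq\xi^-$. We must show that $g_nz_n\to\xi^+$. Since $G$ is dense and each $g_n$ is continuous, we can assume $z_n\in G$. If $\zeta\in G$, then the conclusion follows from (C1). Otherwise choose $f\in\mathcal F$ with $f(\zeta)\neq f(\xi^-)$, and let $f'\in\mathcal F$ be arbitrary.

Take $k$ so large that the estimate above applies to $f$ and $f'$, all $M$--Morse geodesics are $M_k$--Morse, and $1/k<|f(\zeta)-f(\xi^-)|$. Write $u=u^{k+1}$, and fix an integer $l\geq C_k$. Let $t_1\to\cdots\to t_m$ be a $\W_{k+1}$--subdivision of an $M$--Morse geodesic from $e$ to $g_n^{-1}$. It depends on $n$, and $m\to\infty$. The steps $t'_i=g_n\bar t_{m+1-i}$ subdivide an $M$--Morse geodesic from $e$ to $g_n$. By (P2), for large $n$ we have
\[u_{g_n^{-1}}(t_l)=1\qquad\text{and}\qquad u_{g_n}(t'_l)=1.\]
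For large $n$ we also have $|f(z_n)-f(g_n^{-1})|>1/k$, so case (b) forces $u_{z_n}(t_l)\leq0$. By (P1), $u_{z_n}(t_i)=-1$ for all $i>l$. Equivalently,
\[u_{g_nz_n}(t'_i)=1\qquad\text{for all }i\leq m-l.\]
It follows that $|g_nz_n|\to\infty$. Indeed, if $|x|\leq B$, then a vertex of this subdivision closest to $x$ has index at most $2B$, and (P2) gives $u_x(t'_i)=-1$ for all $i\geq3B+R_{k+1}$. Case (b) now gives $|f'(g_nz_n)-f'(g_n)|\leq1/k$ for large $n$. Since $f'$ is arbitrary and $k$ can be arbitrarily large, $g_nz_n\to\xi^+$.
\end{proof}

\section{Simple groups with the Morse local-to-global property}\label{sec:simple}

We now prove Theorem \ref{thm:monster}. Fix $P=Q\times\Z^2$. A \emph{host} is a finitely generated group that contains $P$ as a proper subgroup and is hyperbolic relative to $P$. Peripheral subgroups are almost malnormal \cite[Proposition 2.36]{Osin06a} and $P$ is torsion-free, so $P$ is malnormal in every host.

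The group $G$ will be a direct limit of hosts. At each stage we enlarge a set of words that must remain Morse in all later quotients. We then impose relations that contain so many long syllables from $P$ that these words cannot follow them.

\subsection{Tame sets of words and Dehn filling}

Let $\Gamma=\langle S\rangle$ be hyperbolic relative to a finite collection $\PP$. A set $\LL$ of words in $S^{\pm1}$ that is closed under taking subwords is \emph{tame} in $(\Gamma,\PP)$ if its words label uniform quasi-geodesics in the relative Cayley graph $\cay(\Gamma,S\cup\bigcup\PP)$. For a host, tameness refers to $\PP=\{P\}$ unless stated otherwise. An \emph{$\LL$--path} is a path whose label lies in $\LL$. We also use the cusped space, which is obtained by attaching combinatorial horoballs to the peripheral cosets, after adding generators of the peripheral subgroups to $S$; see \cite{AGM}.

\begin{lem}\label{lem:tame}
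The following are equivalent for a set $\LL$ that is closed under taking subwords.
\begin{enumerate}
\item $\LL$ is tame in $(\Gamma,\PP)$.
\item The $\LL$--paths are uniform quasi-geodesics in the cusped space.
\item The $\LL$--paths are uniform quasi-geodesics in $\cay(\Gamma,S)$, and for each $D$ there is a bound on the lengths of those with both endpoints within $D$ of one peripheral coset.
\end{enumerate}
In this case, the $\LL$--paths are uniformly Morse in $\cay(\Gamma,S)$, and their closest point projections to peripheral cosets have uniformly bounded diameter.
\end{lem}

\begin{proof}
The cusped metric lies between the relative metric and the word metric, so (1) implies (2). Peripheral cosets are undistorted in $\Gamma$ and are logarithmically compressed in the cusped space, so (2) implies (3). Assume (3). If two points of a quasi-geodesic have distant projections to a coset, then the quasi-geodesic passes uniformly close to both projections \cite[Lemma 5.6]{RST}. Hence the projections of $\LL$--paths are uniformly bounded. Now \cite[Corollaries 5.8 and 5.9]{RST} give (1) and the Morse property.
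\end{proof}

\begin{defn}
Let $\LL$ be tame in a host $\Gamma$, and let $n\geq1$. A quotient $\overline\Gamma$ of $\Gamma$ is \emph{$(\LL,n)$--gentle} if $P$ embeds in it, it is a host, $\LL$ is tame in it, and the following holds. If $w\in\LL$, the word $v$ labels an $(n,n)$--quasi-geodesic in $\cay(\overline\Gamma,S)$, and $v=w$ in $\overline\Gamma$, then $v=w$ in $\Gamma$.
\end{defn}

\begin{lem}\label{lem:filling}
Let a host $\Gamma$ be hyperbolic relative to $\PP=\{P,H_1,\dots,H_m\}$, let $\LL$ be infinite and tame in $(\Gamma,\PP)$, and let $n\geq1$. There is a finite set $F\subseteq\Gamma-\{e\}$ such that, if the normal subgroups $N_i\lhd H_i$ miss $F$ and each $H_i/N_i$ is hyperbolic, then $\overline\Gamma=\Gamma/\langle\!\langle N_1,\dots,N_m\rangle\!\rangle$ is $(\LL,n)$--gentle.
\end{lem}

\begin{proof}
We use the following facts about Dehn filling, each of which holds once $F$ is large enough. The groups $P$ and $H_i/N_i$ embed in $\overline\Gamma$, which is hyperbolic relative to them, and any given finite subset of $\Gamma$ injects \cite[Theorem 1.1]{Osin07}. The cusped space $\overline X$ of $\overline\Gamma$ is hyperbolic with a constant independent of the filling, and any given ball about $e$ in the cusped space of $\Gamma$ embeds isometrically in $\overline X$; see \cite[Section 2]{GM} and \cite[Proposition 2.3]{AGM}. In this proof, ``uniform'' includes independence of the filling.

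The $\LL$--paths in $\overline X$ are local quasi-geodesics with fixed constants, on a scale that we can make as large as we like. Hence they are uniform quasi-geodesics in $\overline X$. Hyperbolic peripheral subgroups can be discarded \cite[Theorem 2.40]{Osin06a}, and doing so only increases relative distances. Thus $\overline\Gamma$ is hyperbolic relative to $P$, and $\LL$ is tame in it by Lemma \ref{lem:tame}. Since $\LL$ is infinite, $P\neq\overline\Gamma$.

Given an $\LL$--path and $x\in\overline\Gamma$, let $h(x)$ be the index of a vertex of the path closest to $x$ in $\overline X$. By hyperbolicity, $h$ is uniformly Lipschitz. Also $|h(x)-h(y)|$ is uniformly bounded whenever the $\overline X$--distance from $x$ to the path exceeds $d_{\overline X}(x,y)$ by a uniform constant. Elements at distance $\ell$ in $\overline X$ are at word distance at most a uniform multiple of $\ell2^\ell$. Therefore Lemma \ref{lem:height} applies with uniform data, and the $\LL$--paths are uniform Morse quasi-geodesics in $\cay(\overline\Gamma,S)$.

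Now let $v$ and $w$ be as in the definition of a gentle quotient. Their paths are uniform quasi-geodesics at uniformly bounded Hausdorff distance. Joining each vertex of the first to a nearest vertex of the second expresses $vw^{-1}$, in the free group, as a product of conjugates of uniformly short words that are trivial in $\overline\Gamma$. When $F$ is large, these words are already trivial in $\Gamma$.
\end{proof}

\subsection{Words with long peripheral syllables}

Let $\Gamma$ be a host. For a left coset $U$ of $P$, let $\pi_U(x)$ be the set of points of $U$ closest to $x$, and put $d_U(X,Y)=\diam(\pi_U(X)\cup\pi_U(Y))$. The projections are uniformly coarsely Lipschitz, and there is $B>0$ with the following standard properties \cite[Section 1]{Sisto}.
\begin{enumerate}[(R1)]
\item If $U\neq V$, then $\diam\pi_U(V)\leq B$, and $\min\{d_U(x,V),d_V(x,U)\}\leq B$ for all $x\in\Gamma$.
\item If $d_U(x,y)>B$, then every geodesic from $x$ to $y$ in the relative Cayley graph has an edge in $U$. Thus the number of such $U$ is at most the relative distance from $x$ to $y$.
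\end{enumerate}

A sequence of cosets $(U_i)_{i\in\Z}$ is an \emph{$A$--ladder} if $U_i\neq U_{i+1}$ and there are given points $a_i,b_i\in U_i$ with $d(b_i,a_{i+1})\leq A$. The following is a familiar consequence of (R1).

\begin{lem}\label{lem:ladder}
For each $A$ there is $E$ such that every $A$--ladder with all $d(a_i,b_i)\geq10E$ has the following properties.
\begin{enumerate}
\item The $U_i$ are distinct. For $i<l<j$, the sets $\pi_{U_l}(U_i)$ and $\pi_{U_l}(U_j)$ lie within $E$ of $a_l$ and $b_l$, respectively.
\item If $V$ is not one of the $U_l$, then $d_V(U_i,U_j)\leq E$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
There is $E_0=E_0(A)$ for which these bounds hold when the indices are consecutive. Put $E=E_0+4B$. Fix $i$. We show by induction on $l>i$ that $U_l\neq U_i$ and that $\pi_{U_l}(U_i)$ lies within $E_0+B$ of $a_l$. If this holds for $l$, then $d_{U_l}(x,U_{l+1})>B$ for all $x\in U_i$. By (R1), $U_{l+1}\neq U_i$ and $d_{U_{l+1}}(x,U_l)\leq B$, which gives the statement for $l+1$. The argument for $j$ is symmetric.

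For (2), a point of $\pi_{U_l}(V)$ is at least $5E$ from one of $a_l$ and $b_l$. By (1) and (R1), either $\pi_V(\bigcup_{k\leq l}U_k)$ or $\pi_V(\bigcup_{k\geq l}U_k)$ has diameter at most $2B$. Let $i<j$. If the first alternative holds at $j$, or the second holds at $i$, we are done. Otherwise there is $l$ with $i\leq l<j$ such that the first holds at $l$ and the second holds at $l+1$. Then $d_V(U_i,U_j)\leq4B+E_0$.
\end{proof}

Consider elements $x_1,\dots,x_m$ of the form
\[x_j=y_{j,0}\,p_{j,1}\,y_{j,1}\cdots p_{j,k_j}\,y_{j,k_j},\qquad k_j\geq1,\quad p_{j,i}\in P.\]
We call the $p_{j,i}$ the \emph{syllables} and the list of the $y_{j,i}$ the \emph{pattern}. The pattern is \emph{reduced} if $y_{j,i}\notin P$ for $0<i<k_j$ and the $2m$ cosets $y_{j,0}P$ and $y_{j,k_j}^{-1}P$ are distinct.

\begin{lem}\label{lem:words}
Fix a reduced pattern and a set $\LL$ that is tame in $\Gamma$. If all syllables are sufficiently long, then the following hold.
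\begin{enumerate}
\item The $x_j$ freely generate a subgroup $H$ that quasi-isometrically embeds in the relative Cayley graph.
\item For each $D$, the $\LL$--paths with both endpoints within $D$ of one left coset of $H$ have bounded length.
\item If each $k_j=3$ and the lengths of the syllables are sufficiently far apart from one another, then $H$ is malnormal.
\end{enumerate}
\end{lem}

\begin{proof}
Read a bi-infinite reduced word in the $x_j^{\pm1}$ starting from a point of $H$. Since the pattern is reduced, the syllables traverse the cosets of an $A$--ladder, where $A=2\max|y_{j,i}|$. Each point of $H$ on this line is within $A$ of the cosets just before and after it. By Lemma \ref{lem:ladder}, there is $E'$, depending only on the pattern, with the following property. If $h,h'\in H$ lie on the line, then $d_U(h,h')\geq|p|-E'$ for each coset $U$ traversed between them by a syllable $p^{\pm1}$, and $d_V(h,h')\leq E'$ for each coset $V$ outside the ladder.

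If $h^{-1}h'$ is a reduced word of length $k$, then there are at least $k$ cosets of the first kind. Thus (R2) gives (1). Suppose that an $\LL$--path has endpoints $z,z'$ within $D$ of $h,h'$. If $k>2D$, then by (R2) one of these cosets $U$ has $d_U(z,h)\leq B$ and $d_U(z',h')\leq B$. Hence $d_U(z,z')\geq|p|-E'-2B$. For long syllables, this exceeds the bound on projections in Lemma \ref{lem:tame}. So $k\leq2D$, which proves (2).

For (3), suppose $h=gh'g^{-1}$ with $h,h'\in H-\{e\}$. After multiplying $g$ on both sides by elements of $H$, we can assume that $h$ and $h'$ are cyclically reduced. Let $(U_i)$ and $(U_i')$ be the ladders obtained by reading their powers through $e$. For fixed $l$ and large $n$, (R2) gives
\[d_{U_l}(h^{\pm n},h^{\pm n}g)=d_{h^{\mp n}U_l}(e,g)\leq B.\]
Since $h^{\pm n}g=g(h')^{\pm n}$ and the syllables are long, $d_{U_l}(g(h')^{-n},g(h')^n)>E'$. Thus $U_l$ belongs to the ladder $(gU'_i)$. By symmetry, $(U_i)$ and $(gU_i')$ consist of the same cosets.

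Among three cosets of a ladder, the middle one is the only one on which the other two have projection distance greater than $2E$. This distance is within $2E$ of the length of its syllable. Therefore $g$ preserves adjacency of cosets. If the syllable lengths differ by more than $4E$, then $g$ also preserves the index $(j,i)$ of each syllable. Two adjacent cosets with indices $(j,1)$ and $(j,2)$ come from a single letter $x_j^{\pm1}$, because $k_j=3$. All such pairs lie in one $H$--orbit. Hence $g$ agrees with an element of $H$ on two distinct cosets. Since $P$ is malnormal, $g\in H$.
\end{proof}

\begin{prop}\label{prop:tasks}
Let $\LL$ be infinite and tame in a host $\Gamma$, let $n\geq1$, and let $g\in\Gamma$.
\begin{enumerate}
\item If $a\in\Z^2$ is non-trivial and $h\in\Gamma-P$, then $g\in\langle a,h\rangle$ in some $(\LL,n)$--gentle quotient.
\item In some $(\LL,n)$--gentle quotient, $g=g_1g_2g_3$ where all $g_i$ and all $g_ig_j$ have finite order.
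\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K=\langle a,h\rangle$. The cosets $a^ihP$ are distinct because $P$ is malnormal. We can therefore put $y_1=g$ and choose $y_2,y_3,z_1,z_2,z_3\in K$ so that the six cosets $y_jP$ and $z_j^{-1}P$ are distinct. For suitable exponents, all parts of Lemma \ref{lem:words} apply to
\[x_j=y_j\,a^{n_{j,1}}\,h\,a^{n_{j,2}}\,h\,a^{n_{j,3}}\,z_j\qquad(j=1,2,3).\]
A finitely generated malnormal subgroup that quasi-isometrically embeds in the relative Cayley graph can be added to the peripheral structure \cite[Theorem 1.5]{Osin06b}. Thus $\Gamma$ is hyperbolic relative to $\{P,H\}$, where $H=\langle x_1,x_2,x_3\rangle$. By Lemma \ref{lem:tame}, $\LL$ is tame for this structure.

Any finite subset of $H-\{e\}$ survives under some retraction $H\to\langle x_2,x_3\rangle$. This is Baumslag's lemma \cite{Baumslag}: send $x_1$ to a high power of an element that commutes with none of the finitely many non-trivial subwords in $x_2,x_3$ that occur. Apply Lemma \ref{lem:filling} to the kernel of such a retraction. In the quotient, $x_1\in\langle x_2,x_3\rangle\leq K$. Since $x_1\in gK$, we get $g\in K$.

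(2) Since $P$ has infinite index, there are $t_1,\dots,t_4\in\Gamma$ with $t_iP\neq t_jP$ and $t_iP\neq gt_jP$ for all $i\neq j$. For a long element $p\in P$, put $\alpha=t_1pt_2^{-1}$ and $\beta=t_3pt_4^{-1}$. Consider the six elements
\[g_1=\alpha,\quad g_2=\alpha^{-1}\beta,\quad g_3=\beta^{-1}g,\quad g_1g_2=\beta,\quad g_2g_3=\alpha^{-1}g,\quad g_1g_3=\alpha\beta^{-1}g.\]
Each of them has a reduced pattern with $m=1$ and syllables $p^{\pm1}$. By Lemma \ref{lem:words}, each is loxodromic, and its cyclic subgroup satisfies Lemma \ref{lem:words}(2).

The maximal virtually cyclic subgroup containing a loxodromic element can be added to the peripheral structure \cite[Corollary 1.7]{Osin06b}. Do this for the six elements in turn, skipping any that is conjugate into a subgroup already added. By Lemma \ref{lem:tame}, $\LL$ is tame for the new structure. Apply Lemma \ref{lem:filling} with finite index normal subgroups of the added groups. All six elements become torsion. This suffices, because $g_jg_i$ is conjugate to $g_ig_j$.
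\end{proof}

\subsection{Proof of Theorem \ref{thm:monster}}

The last lemma lets us predict, in a given host, which words can be Morse in the limit.

\begin{lem}\label{lem:predict}
Let $\Gamma=\langle S\rangle$ be a host, and let $n\geq1$ be an integer. Let $\CC(\Gamma,n)$ be the set of words $w$ for which there is a quotient $\Gamma'$ of $\Gamma$ such that
\begin{itemize}
\item $P$ embeds in $\Gamma'$, and $w$ labels an $(n,n)$--quasi-geodesic in $\cay(\Gamma',S)$;
\item any two vertices of this path form an $M$--Morse pair in $\Gamma'$, for some $M$ with $M(3,0)\leq n$.
\end{itemize}
Then $\CC(\Gamma,n)$ is tame in $\Gamma$.
\end{lem}

\begin{proof}
The set is closed under taking subwords, and its words label $(n,n)$--quasi-geodesics in $\Gamma$. Let $\gamma$ be an $M$--Morse geodesic in such a quotient $\Gamma'$, with $M(3,0)\leq n$ and with both endpoints within $D$ of $P$. By Lemma \ref{lem:tame}(3), it suffices to bound the length of $\gamma$ independently of $\Gamma'$.

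Let $\sigma$ bound the word lengths in $\Gamma$ of the two generators of $\Z^2$. For an integer $m\geq1$, put $E=2D+2\sigma m$. Each $z\in\{0,\dots,m\}^2\subseteq\Z^2$ is central in $P$, so it moves the endpoints of $\gamma$ by at most $E$. Suppose that $\gamma$ has length at least $8E$, and let $o$ be a vertex of $\gamma$ nearest to its midpoint. By Lemma \ref{lem:midpoint}, $zo$ is within $n+1$ of a vertex of $\gamma$. Comparing distances to the initial point of $\gamma$ shows that this vertex is within $E+n+1$ of $o$. The points $zo$ are distinct, so
\[(m+1)^2\leq(2E+2n+3)(2|S|+1)^{n+1}.\]
The right side is linear in $m$. The inequality therefore fails for some $m$ independent of $\Gamma'$, and for this $m$ the length of $\gamma$ is less than $8E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monster}]
\emph{Construction.} Let $\Lambda$ be an infinite torsion-free hyperbolic group with property (T). It is a suitable subgroup, in the sense of \cite{Osin10}, of the host $P\ast\Lambda$. By \cite[Theorem 2.4]{Osin10}, there is a quotient $G_1$ of $P\ast\Lambda$ in which $P$ embeds, which is a host, and onto which $\Lambda$ maps. Thus $G_1$ has property (T). Fix a finite generating set $S$ of $G_1$ and a word $w_0$ representing a loxodromic element. Let $\LL_0$ be the set of subwords of powers of $w_0$. It is infinite and tame in $G_1$.

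Enumerate all \emph{tasks} of the following two kinds: triples $(a,h,g)$, where $a\in\Z^2$ is non-trivial and $h,g$ are words; and single words $g$. Suppose that we have a host $G_n$ in which $\LL_{n-1}$ is tame. By Lemma \ref{lem:predict}, $\CC_n=\CC(G_n,n)$ is tame in $G_n$. The relative Cayley graph is hyperbolic, so there is $L_n$ such that the words all of whose subwords of length at most $L_n$ lie in $\CC_n$ form a tame set. Let $\LL_n$ be the union of this set with $\LL_{n-1}$.

Let $G_{n+1}$ be an $(\LL_n,n)$--gentle quotient of $G_n$ obtained by applying Proposition \ref{prop:tasks} to task number $n$. If that task is a triple with $h\in P$ in $G_n$, put $G_{n+1}=G_n$ instead. Let $G$ be the direct limit. Any finite set of equalities in $G$ holds in some $G_n$, so $P$ is a proper malnormal subgroup of $G$.

\medskip
\emph{Each $\LL_k$ labels uniform Morse quasi-geodesics in $G$.} Let $w\in\LL_k$, and let $K\geq\max\{k,1\}$ be an integer. Suppose that $v$ labels a $(K,K)$--quasi-geodesic in $G$ and that $v=w$ in $G$. Then $v$ labels a $(K,K)$--quasi-geodesic in every $G_n$, and $v=w$ in some $G_n$. Applying gentleness repeatedly gives $v=w$ in $G_K$, where $\LL_k$ is tame.

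Taking $v$ geodesic shows that $w$ represents elements of the same length in $G$ and in $G_K$. Hence the $\LL_k$--paths are uniform quasi-geodesics in $G$. For general $v$, Lemma \ref{lem:tame} bounds the distance from the path of $v$ to the path of $w$ in $G_K$, and hence in $G$, by a constant depending only on $k$ and $K$. So the $\LL_k$--paths are uniformly Morse in $G$.

\medskip
\emph{The local-to-global property.} Fix $M,\lambda,\mu$. If $n$ is large, then the label of every $M$--Morse $(\lambda,\mu)$--quasi-geodesic edge path in $G$ lies in $\CC_n$, as witnessed by $\Gamma'=G$. Thus every $(L_n;M;\lambda,\mu)$--local Morse edge path is an $\LL_n$--path. This proves that $G$ is Morse local-to-global. It is non-elementary because $w_0$ represents a Morse element and $\Z^2\leq G$.

\medskip
\emph{Algebraic properties.} An element outside $P$ in $G$ is outside $P$ at every stage, so the tasks of the first kind give (1).

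Let $N$ be a non-trivial normal subgroup. Since $P$ is proper and malnormal, $N$ contains some $h\notin P$. Fix a non-trivial $a\in\Z^2$. By (1), $G/N$ is generated by the image of $a^m$ for every $m\geq1$. The cases $m=1,2$ show that $G/N$ is finite cyclic, and the case $m=|G/N|$ shows that it is trivial. Thus $G$ is simple. For any $h\neq e$, the group $\langle a,h\rangle$ is either abelian or equal to $G$, so it is not isomorphic to $\langle a\rangle\ast\langle h\rangle$. This proves (2).

Property (T) passes from $G_1$ to $G$. Finally, suppose that $G$ acts on a $\delta$--hyperbolic geodesic space. By \cite[Theorem 1.4]{BF}, there is a constant $C=C(\delta)$ with the following property. If $\Sigma$ is a finite set of isometries and all elements of $\Sigma\cup\Sigma^2$ have stable translation length zero, then some point is moved at most $C$ by every element of $\Sigma$. By the tasks of the second kind, every $g\in G$ has stable translation length at most $3C$. Applying this to the powers of $g$ shows that its stable translation length is zero. This proves (3).
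\end{proof}

\end{document}
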